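\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, theorem}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theorembodyfont{\slshape}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}} \renewcommand{\S}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}} \newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon} \renewcommand{\phi}{\varphi}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\2}{$(2,\,2,\,2,\,2)$}

\title{The Thurston Algorithm for obstructed maps of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}\noindent
For an obstructed Thurston map, the Thurston Algorithm leaves Teichm\"uller
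space by pinching the canonical obstruction. Jung has shown that the rational
maps converge nevertheless, when the map is bicritical, the obstruction is
removable, and the limit is not of type \2. Here the asymptotics of the
algorithm is determined for every Thurston map. We find the exact order of the
lengths of the pinched curves, which is always $O(1/n)$. Every orbit approaches
an orbit in the canonical boundary stratum exponentially fast, and every orbit
in the stratum is approached in this way.
\par\noindent
As a consequence, Jung's theorem holds for any number of critical points and
with an exponential rate, and it extends to nested and non-removable
obstructions. For flexible Latt\`es maps the algorithm always converges, and for
rigid ones it converges to the Latt\`es map only on a thin, nonempty set of
initial values. Except for type \2, slow mating converges in every degree when
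the essential mating is rational, and it does so uniformly on the Julia sets.
\end{abstract}

\section{Introduction} \label{1}
A postcritically finite branched cover $g$ of the sphere and a homeomorphism
$\psi_0$ determine homeomorphisms $\psi_n$ and rational maps $f_n$ by
$\psi_n\circ g=f_n\circ\psi_{n+1}$\,. This is the Thurston Algorithm. When $g$
is unobstructed and not of type \2, the classes $\tau_n=[\psi_n]$ converge in
Teichm\"uller space and the maps $f_n$ converge as well \cite{dh, bct}. Milnor
\cite{mprob} has asked under which conditions $f_n$ converges in general, and
on which subset of the sphere $\psi_n$ does. Obstructed maps arise naturally
here, since the formal mating of two polynomials may be obstructed although the
geometric mating exists.

According to Pilgrim \cite{kp}, the curves with length going to $0$ form the
canonical obstruction $\Gamma$. It cuts the sphere into pieces. Selinger
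\cite{ext, char} has extended the pullback map to augmented Teichm\"uller space,
characterized $\Gamma$, and shown that the return maps of periodic pieces are
equivalent to rational maps, unless they are homeomorphisms or of type \2. These
rational maps are obtained along subsequences. Jung
\cite[Theorem~3.11]{jung} has proved that the full sequence $f_n$ converges
under the following assumptions: $g$ is bicritical, one piece is mapped to
itself with full degree, all other pieces are disks, the periodic disks are
mapped homeomorphically, and the limit is not of type \2. This covers quadratic
matings. Ch\'eritat \cite{ch} expected convergence for matings of any degree,
and he observed limits on several pieces in a cubic example with a non-removable
obstruction.

The present paper makes no assumption on $g$ or $\Gamma$. The results are as
follows:
\begin{itemize}
\item If $M$ is the Thurston matrix of $\Gamma$, the inverse lengths of the
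pinched curves at time $n$ are comparable to the row sums of
$I+M+\dots+M^n$. So they grow at least linearly, also when the leading
eigenvalue is $1$ (Theorem~\ref{Trate}).
\item The orbit $\tau_n$ is exponentially asymptotic to an orbit in the boundary
stratum of $\Gamma$. A surjective holomorphic map $\Omega$ tells which one
(Theorem~\ref{Tphase}).
\item In every periodic piece whose return map is neither a homeomorphism nor of
type \2, the marked points and the rescaled maps converge exponentially
(Theorem~\ref{Tpiece}). Theorem~\ref{Tconv} describes the convergence of $f_n$
itself. It contains Jung's theorem and treats the Latt\`es maps excluded there.
\item When the limit has full degree and is not of type \2, the homeomorphisms
$\psi_n$ converge uniformly on invariant compact sets avoiding the
superattracting cycles, for every $\psi_0$ (Theorem~\ref{Tunif}). For matings,
this was known for a special $\psi_0$ \cite{rs, cpt}, and in degree two for any
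$\psi_0$ at periodic and preperiodic points \cite[Theorem~4.3]{jung}.
\end{itemize}

Jung combines Selinger's accumulation result with a local analysis of explicit
formulas for bicritical maps. We use a quasiconformal surgery instead. It shows
that the algorithm follows the pullback map of the stratum, up to errors that
are exponentially small in the moduli of the collars. On pieces without
contraction these errors must be summable, and this is why the rate of pinching
is needed. Its proof is the main step. It rests on the equality case of the
Gr\"otzsch inequality, an idea used by McMullen \cite[Appendix~B]{mcm} and
Selinger \cite{char} for annuli of bounded modulus. Here it is applied to
reduced moduli on noded surfaces.

Notations and the surgery are given in Section~\ref{2}. The rate of pinching is
obtained in Section~\ref{3} and the convergence theorems in Section~\ref{4}.
Section~\ref{5} applies them to removable obstructions and to matings.

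\section{The Thurston Algorithm} \label{2}

\subsection{Pullback map and canonical obstruction} \label{2a}
A \textbf{Thurston map} is an orientation-preserving branched cover
$g:S^2\to S^2$ of degree $d\ge2$ with a finite marked set $Z$, such that
$|Z|\ge3$, $g(Z)\subset Z$, and $Z$ contains the critical values.
Teichm\"uller space $\T=\T(Z)$ consists of orientation-preserving homeomorphisms
$\psi:S^2\to\hC$, up to isotopy relative to $Z$ and up to M\"obius maps. It
carries the metric $d_T=\inf\frac12\log K$. The pullback map is
$\sigma_g([\psi])=[\psi']$, where $\psi\circ g=f\circ\psi'$ with $f$ rational.
Pullback maps, and the maps forgetting marked points, are holomorphic and do not
increase $d_T$\,. A subset of a Teichm\"uller space is called \textbf{thick},
if its image in moduli space is relatively compact. Bounded neighborhoods of
thick sets are thick. Throughout we write $\tau_n=\sigma_g^n(\tau_0)=[\psi_n]$
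and $\psi_n\circ g=f_n\circ\psi_{n+1}$\,.

For an essential curve $\gamma$ with hyperbolic length $l(\gamma,\,\tau)$, set
$m_\gamma(\tau)=\pi/l(\gamma,\,\tau)$. The following facts are standard
\cite{dh, hub}. Every annulus homotopic to $\gamma$ has modulus at most
$m_\gamma$\,. Disjoint geodesics are the core curves of disjoint collars with
moduli $>m_\gamma-1$. And $\log m_\gamma$ is $2$-Lipschitz with respect to
$d_T$\,.

A multicurve $\Gamma$ is \textbf{completely invariant}, if its essential
preimages represent precisely the homotopy classes of $\Gamma$. Its Thurston
matrix has the entries $M_{\gamma\delta}=\sum1/\deg(g|\delta')$, summed over the
preimages $\delta'$ of $\delta$ homotopic to $\gamma$. The matrix for $g^n$ is
$M^n$. Pulling back collars and using the Gr\"otzsch inequality gives
\be\label{eqgr}
m(\sigma_g^n(\tau))\ge M^n\,(m(\tau)-\one) \ee
for the vector $m=(m_\gamma)_{\gamma\in\Gamma}$\,, where $\one=(1,\dots,1)$. We
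call $\Gamma$ a \textbf{simple obstruction}, if $Mv\ge v$ for some vector $v>0$.

\begin{thm}[Canonical obstruction, by Pilgrim and Selinger]\label{Tcan}
The curves with $l(\gamma,\,\tau_n)\to0$ form a multicurve $\Gamma$, which does
not depend on $\tau_0$\,. It is empty or a completely invariant simple
obstruction. Along each orbit, the lengths of all other essential curves have a
common positive lower bound.
\end{thm}

References for the \textbf{proof:} See \cite{kp}, and \cite{ext},
\cite[Section~3]{char} for arbitrary orbifolds and marked sets. \mybox

\subsection{Pieces and component maps} \label{2b}
We recall the component maps of \cite{ext}, in a form using forgetful maps
only. Let $\Gamma$ be completely invariant. A \textbf{piece} is a component $C$
of $S^2\setminus\Gamma$. Its complement consists of closed disks, the
\textbf{holes} of $C$. Choose one point of $Z$ in each hole and call it the
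\textbf{node} of that hole, or of its boundary curve. Let $Z_C$ consist of
$Z\cap C$ and the nodes; then $|Z_C|\ge3$. Set $\T_C=\T(Z_C)$ and denote the
forgetful map by $p_C:\T\to\T_C$\,.

A \textbf{prepiece} is a component $E$ of $g^{-1}(C)$ for some piece $C$. Its
holes, its nodes, and $Z_E\subset g^{-1}(Z)$ are defined in the same way, using
the marked set $g^{-1}(Z)$. Define a branched cover $g_E:S^2\to S^2$ by
\textbf{coning}: $g_E=g$ on $\overline E$, and each hole of $E$ is mapped onto a
hole of $C$, node to node and with no other branch point. So
$g_E^{-1}(Z_C)=Z_E$\,, and $Z_C$ contains the critical values of $g_E$\,.

For each piece $C$ there is a unique prepiece $C'$, which is isotopic relative
to $Z$ to $C$ minus some disks with at most one marked point each. Choose its
nodes such that $Z_C\subset Z_{C'}$\,, and set $C^\#=g(C')$ and $g_C=g_{C'}$\,.
Pulling back with $g_C$ defines $\sigma_C:\T_{C^\#}\to\T_C$\,. Now consider
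\[ \S=\prod_C\T_C\ ,\qquad p=(p_C):\T\to\S\ ,\qquad
\sigma_\Gamma(y)_C=\sigma_C(y_{C^\#}) \ , \]
with the maximum metric on $\S$. This is the stratum of $\Gamma$ in augmented
Teichm\"uller space, together with Selinger's extension of $\sigma_g$\,. If $C$
has period $k$ under $\#$, composing the component maps along the cycle gives
the \textbf{return map} $G$. It is a homeomorphism or a Thurston map, with marked
set $Z_C$\,, and $\sigma_\Gamma^k$ acts on $\T_C$ by $\sigma_G$\,.

Suppose that $\gamma\in\Gamma$ lies between the pieces $C$ and $C^*$. The curves
of $g^{-1}(\Gamma)$ homotopic to $\gamma$ are ordered as
$\gamma_1\,,\dots,\gamma_\nu$\,, such that $\gamma_i$ lies between prepieces
$E_{i-1}$ and $E_i$\,, with $E_0=C'$ and $E_\nu=(C^*)'$. We call
$E_1\,,\dots,E_{\nu-1}$ the \textbf{annular prepieces} of $\gamma$.

\subsection{Surgery in the holes} \label{2c}
\begin{lem}[Coning a long annulus]\label{Lcone}
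Let $\phi$ map $\{e^{-\pi m}<|w|<e^{\pi m}\}$ conformally onto $A\subset\hC$,
with $m$ large. Let $D$ be the closed disk bounded by $\phi(\{|w|=1\})$ that
contains the image of the inner half, and let $a\in D\setminus A$. Then $\phi$
extends from the unit circle to a $(1+O(e^{-\pi m}))$-quasiconformal map from
the closed unit disk onto $D$ with $0\mapsto a$. The constants are absolute.
\end{lem}

\textbf{Proof:} We may assume that $a=0$ and that $A$ separates $0$ from
$\infty$. Then $\Phi(\zeta)=\log\phi(e^\zeta)$ is univalent for
$|\mathrm{Re}\,\zeta|<\pi m$ and commutes with the translation by $2\pi i$. The
image of a disk of radius $1$ contains no two points differing by $2\pi i$, so
the Koebe $1/4$-theorem gives $|\Phi'|\le4\pi$ for
$|\mathrm{Re}\,\zeta|\le\pi m-1$. The periodic function $\Phi'$ has mean value
$1$, and its Fourier series shows that $\Phi'=1+O(e^{-\pi m})$ on the imaginary
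axis. The extension is given by $\xi+i\eta\mapsto\xi+\Phi(i\eta)$ for $\xi\le0$.
\mybox

The next result is a quantitative form of Selinger's continuity theorem
\cite{ext}. Distances on $\hC$ are spherical.

\begin{prop}[Comparison with the component maps]\label{Psurg}
There are $c$ and $m_0$ depending only on $d$ with the following property.
Suppose $\tau=[\psi]$ has $m=\min_{\gamma\in\Gamma}m_\gamma(\tau)\ge m_0$\,, and
set $\eps=\eps(\tau)=c\,e^{-\pi m/d}$. For a prepiece $E$ write
\[ \psi\circ g=f\circ\psi'\qquad\mbox{and}\qquad\psi\circ g_E=F\circ\psi''\ , \]
where $f,\,F$ are rational, and $\psi',\,\psi''$ send the same three points of
$Z_E$ to $0,\,1,\,\infty$.

$1$. In $\T(Z_E)$ we have $d_T([\psi'],\,[\psi''])\le\eps$. In particular,
\be\label{eqcomm}
d_T\big(p(\sigma_g(\tau)),\,\sigma_\Gamma(p(\tau))\big)\le\eps(\tau)\ . \ee

$2$. For $z\in g^{-1}(Z)$, let $x\in Z_E$ be $z$ itself or the node of the hole
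containing $z$. Then $\psi'(z)$ is within $\eps$ of $\psi''(x)$.

$3$. Outside of the $\eps$-disks around the $\psi''$-images of nodes, we have
$f=F\circ\chi$ for a homeomorphism $\chi$ moving points by at most $\eps$.
\end{prop}

\textbf{Proof:} The statements are not affected by an isotopy of $\psi$ relative
to $Z$, so assume that $\psi(\Gamma)$ consists of geodesics. Each boundary curve
of $\psi'(E)$ is the core of a preimage of a collar. This annulus has modulus at
least $(m-1)/d$, and in uniformizing coordinates $f$ is $w\mapsto w^k$ on it.
Extend both coordinates from the core curves into the holes by
Lemma~\ref{Lcone}, sending $0$ to the nodes, and replace $f$ with $w\mapsto w^k$
in each hole. This gives a quasiregular map $\tilde f$ with dilatation
$1+O(e^{-\pi m/d})$.

Now $\psi^{-1}\circ\tilde f\circ\psi'$ is a coning of $g|\overline E$ as well. So
it equals $g_E\circ h$, where the homeomorphism $h$ fixes $\overline E$ and the
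nodes pointwise. By the Alexander trick, $h$ is isotopic to the identity
relative to $Z_E$\,. Then $\chi=\psi''\circ h\circ\psi'^{-1}$ satisfies
$\tilde f=F\circ\chi$, so it has the dilatation of $\tilde f$. This proves
item~1, and (\ref{eqcomm}) is the case $E=C'$.

Since $\chi$ fixes $0,\,1,\,\infty$, it moves points by $O(e^{-\pi m/d})$. Each
hole of $\psi'(E)$ is separated from two of the points $0,\,1,\,\infty$ by an
annulus of modulus at least $(m-1)/(2d)$, so its diameter is $O(e^{-\pi m/d})$.
Items~2 and~3 follow. \mybox

\textbf{From now on $\Gamma$ is the canonical obstruction.} Then each sequence
$p_C(\tau_n)$ is thick. Otherwise round annuli of arbitrarily large modulus would
separate two points of $\psi_n(Z_C)$ from two others. Passing to subannuli, we
may assume that they avoid $\psi_n(Z)$. By Theorem~\ref{Tcan} they are homotopic
to curves of $\Gamma$. But no such curve has two points of $Z_C$ on both sides.

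Note also that with $\psi$ normalized at three points of $Z_{g(E)}$\,, the map $F$
and the configuration $\psi''(Z_E)$ depend holomorphically on a point in a finite
cover of the moduli space of $g(E)$; see \cite[Lemma~5.2]{dh}. So along the
orbit they do not degenerate.

\section{The rate of pinching} \label{3}
We write $a_n\asymp b_n$ when $a_n/b_n$ is bounded away from $0$ and $\infty$.

\begin{thm}[Lengths of the canonical obstruction]\label{Trate}
Let $g$ be a Thurston map with canonical obstruction $\Gamma\neq\emptyset$ and
Thurston matrix $M$. For every $\gamma\in\Gamma$ we have
\[ \frac1{l(\gamma,\,\tau_n)}\;\asymp\;\sum_{j=0}^n\,(M^j\one)_\gamma\ , \]
uniformly for $\tau_0$ in a compact set. The right hand side is
$\asymp n^\kappa\lambda^n$ with an integer $\kappa\ge0$, where either $\lambda>1$,
or $\lambda=1$ and $\kappa\ge1$. In particular $l(\gamma,\,\tau_n)=O(1/n)$.
\end{thm}

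The upper bound for $1/l$ can be derived from \cite[Theorem~7.1]{dh} as well. The
point is the lower bound for a block of $M$ with eigenvalue $1$, where
(\ref{eqgr}) gives no growth at all. Some curves with eigenvalue $1$ are not
pinched, e.g., for a flexible Latt\`es map. We shall see that nothing happens in
between: either there is a definite gain in the Gr\"otzsch inequality, or there
is a flat metric preventing the curves from being pinched.

\subsection{A recursion for cross-ratios} \label{3a}
Suppose $\gamma\in\Gamma$ lies between $C$ and $C^*$. Choose distinct points
$a,\,b\in Z_C$ and $a^*,\,b^*\in Z_{C^*}$\,, which are not the nodes of $\gamma$.
On the sphere at time $n$, let $z_{C,\gamma}$ be the M\"obius coordinate with the
values $0,\,1,\,\infty$ at the $\psi_n$-images of $a^*,\,b,\,a$. Let
$z_{C^*,\gamma}$ have these values at the images of $a,\,b^*,\,a^*$. The product
$t_\gamma(n)=z_{C,\gamma}\cdot z_{C^*,\gamma}$ is a constant, and
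\be\label{eqtm}
\log\frac1{|t_\gamma(n)|}=2\pi\,m_\gamma(\tau_n)+O(1)\ . \ee
Here $\ge$ is Teichm\"uller's estimate for the collar, which separates $0$ and
$t_\gamma$ from $1$ and $\infty$. Conversely, $p(\tau_n)$ is thick and the holes
shrink. So there is an $\eta>0$, such that the annulus
$|t_\gamma|/\eta<|z_{C,\gamma}|<\eta$ separates the marked points in the same way
as $\gamma$. For large $n$ it is homotopic to a curve of $\Gamma$ by
Theorem~\ref{Tcan}, hence to $\gamma$. This gives $\le$.

Fix $N\ge1$. In the remainder of Section~\ref{3}, prepieces refer to the iterate
$g^N$. By Section~\ref{2c}, every sequence of times $n\to\infty$ has a
\textbf{good subsequence}, on which the following limits exist. Each
configuration is normalized at three of its points.
\begin{itemize}
\item $\psi_n(Z_C)$ and $\psi_{n+N}(Z_E)$ converge to configurations of distinct
points, for all pieces and prepieces. These define marked spheres $Y_C$ and
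$Y_E$\,. All marked points in a hole converge to its node.
\item $f_n\circ\dots\circ f_{n+N-1}$ converges, locally uniformly away from the
nodes, to a rational map $F_E:Y_E\to Y_{g^N(E)}$\,. It maps $Z_E$ in the same way
as the coning of $g^N|\overline E$, with the same local degrees.
\end{itemize}
The coordinate $z_{C,\gamma}$ gives coordinates on $Y_C$ and on $Y_{C'}$\,, which
vanish at the node of $\gamma$. A \textbf{disk at a node} is a simply connected
domain containing this node and no other marked point. For a disk $V$ at the node
of $\gamma$ in $Y_C$ or $Y_{C'}$\,, denote by $r(V)$ its conformal radius at the
node in this coordinate.

A nonempty subset $\Gamma_0\subset\Gamma$ is \textbf{closed}, if
$\gamma\in\Gamma_0$ and $M_{\gamma\delta}>0$ imply $\delta\in\Gamma_0$\,. For a
closed $\Gamma_0$\,, the components of $g^{-N}(\Gamma)$ homotopic to curves of
$\Gamma_0$ are called \textbf{chain curves}; they are mapped to $\Gamma_0$\,.
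Choose disjoint disks $V_{C,\delta}\subset Y_C$ at the nodes of all
$\delta\in\Gamma_0$ bounding $C$. Their preimage components under $F_E$ at the
nodes of chain curves are the \textbf{lifted disks}. They are disjoint disks at
these nodes, and on each of them $F_E$ is a power map in Riemann coordinates.
Let $V'_{C,\gamma}\subset Y_{C'}$ be the lifted disk at the node of $\gamma$, and set
\[ r_\gamma=r(V_{C,\gamma})\,r(V_{C^*,\gamma})\qquad\mbox{and}\qquad
r'_\gamma=r(V'_{C,\gamma})\,r(V'_{C^*,\gamma})\ . \]

\begin{lem}[Gr\"otzsch inequality in the limit]\label{Lrec}
Along a good subsequence, each $\gamma\in\Gamma_0$ satisfies
\be\label{eqrec}
\log\frac{r'_\gamma}{|t_\gamma(n+N)|}=\sum_{\delta\in\Gamma_0}
(M^N)_{\gamma\delta}\,\log\frac{r_\delta}{|t_\delta(n)|}\,+\,\Delta_\gamma+o(1) \ee
with a constant $\Delta_\gamma\ge0$. If $\Delta_\gamma=0$, then for each annular
prepiece $E$ of $\gamma$, the two lifted disks are $|\zeta|<1$ and $|\zeta|>1$ in
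a M\"obius coordinate on $Y_E$ with the two nodes at $0$ and $\infty$.
\end{lem}

\textbf{Proof:} Use $\gamma_i$ and $E_i$ from Section~\ref{2b} and the coordinate
$z=z_{C,\gamma}$ at time $n+N$. Set $s_0=1$ and $s_\nu=t_\gamma(n+N)$. For
$0<i<\nu$, let $s_i$ be the position of a point of $Z_{E_i}$ other than the nodes
of $\gamma_i$ and $\gamma_{i+1}$\,. Then $z/s_i$ is a normalized coordinate for
$E_i$\,, and $s_i/s_{i-1}\to0$.

Suppose that $\gamma_i$ covers $\delta_i\in\Gamma_0$ with degree $k_i$\,. Let
$w$ and $w^*$ be the two coordinates for $\delta_i$ at time $n$, composed with
$f_n\circ\dots\circ f_{n+N-1}$\,, such that $w$ belongs to $g^N(E_{i-1})$. So
$ww^*=t_{\delta_i}(n)$. The limit of $w$ on $Y_{E_{i-1}}$ has the leading term
$c_i(z/s_{i-1})^{k_i}$ at the node of $\gamma_i$\,, and the limit of $w^*$ on
$Y_{E_i}$ has the leading term $c_i^*(s_i/z)^{k_i}$, with $c_i\,,\,c_i^*\neq0$.

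For small $\eta$ and large $n$, the annulus $|s_i|/\eta\le|z|\le\eta|s_{i-1}|$
avoids $\psi_{n+N}(g^{-N}(Z))$. So $w/z^{k_i}$ has no zeros or poles there. Its
winding number on the outer circle is $0$, so $\log|w/z^{k_i}|$ has the same mean
value on both boundary circles. Up to $o(1)$, these mean values are
$\log|c_i/s_{i-1}^{k_i}|$ and $\log|t_{\delta_i}(n)/(c_i^*s_i^{k_i})|$.

Let $\rho_i$ and $\rho_i^*$ be the conformal radii of the two lifted disks at
$\gamma_i$\,, in the coordinates $z/s_{i-1}$ and $s_i/z$. Then
$r_{\delta_i}=|c_ic_i^*|\,(\rho_i\rho_i^*)^{k_i}$, and therefore
\[ \frac1{k_i}\log\frac{r_{\delta_i}}{|t_{\delta_i}(n)|}
=\log(\rho_i\rho_i^*)+\log\Big|\frac{s_{i-1}}{s_i}\Big|+o(1)\ . \]
Since $r'_\gamma=\rho_1\rho_\nu^*$\,, the sum over $i$ is (\ref{eqrec}) with
$\Delta_\gamma=-\sum_{0<i<\nu}\log(\rho_i^*\rho_{i+1})$. Now $\rho_{i+1}$ and
$\rho_i^*$ are the radii of disjoint disks around $0$ and $\infty$ in $Y_{E_i}$\,,
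in reciprocal coordinates. By the Gr\"otzsch inequality for reduced moduli, their
product is at most $1$, with equality only for the two sides of a circle
centered at $0$. \mybox

\subsection{Linear growth at the eigenvalue one} \label{3b}
We shall use the following theorem of Strebel \cite[Section~23]{str}. Consider a
sphere with at least three marked points. Some of them, $x_1\,,\dots,x_e$ with
$e\ge1$, carry weights $u_i>0$. Among all systems of disjoint disks $V_i$ at
$x_i$\,, there is a unique one maximizing $\sum u_i\log r(V_i)$. The complement
of these disks is a finite graph. There is a meromorphic quadratic differential
$q$, which equals $-u_i\,dw^2/w^2$ in the Riemann coordinate $w$ of each
$V_i$\,. Its other poles are simple and lie at marked points.

\begin{prop}[Definite gain]\label{Plin}
Suppose $\Gamma_0\subset\Gamma$ is closed, and the corresponding block $M_0$ of $M$
is irreducible with leading eigenvalue $1$. Then
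$\max_{\gamma\in\Gamma_0}m_\gamma(\tau_n)\ge cn$ for some $c>0$.
\end{prop}

\textbf{Proof: Step 1, an asymptotically increasing quantity.} Choose a row vector
$u>0$ with $uM_0=u$. For a piece $C$ adjacent to $\Gamma_0$ and any configuration
of $Z_C$\,, let $W_C$ be the maximum of $\sum u_\gamma\log r(V_{C,\gamma})$, where
the sum runs over the curves $\gamma\in\Gamma_0$ bounding $C$. As before, the
radius is measured in the coordinate with $0,\,1,\,\infty$ at the node, $b$, and
$a$. The function $W_C$ is continuous on moduli space. Upper semicontinuity
follows from compactness of univalent maps. For lower semicontinuity, move the
extremal disks by homeomorphisms close to the identity. Set
\[ \Lambda_n=\sum_{\gamma\in\Gamma_0}u_\gamma\log\frac1{|t_\gamma(n)|}
+\sum_CW_C(p_C(\tau_n))\ . \]
By (\ref{eqtm}) and thickness, $\Lambda_n=2\pi\sum u_\gamma m_\gamma(\tau_n)+O(1)$.
So it suffices to find an $N$ with $\liminf_n(\Lambda_{n+N}-\Lambda_n)>0$. Assume
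that there is none.

For each $N$, choose a good subsequence realizing the lower limit. Let
$V_{C,\gamma}$ be the extremal disks of $Y_C$\,, with differential $q_C$\,.
Multiply (\ref{eqrec}) by $u_\gamma$ and add. Since $uM_0^N=u$, we obtain
\be\label{eqgain}
\Lambda_{n+N}-\Lambda_n\;\to\;\sum_C\Big(W_C(Y_{C'})
-\sum_\gamma u_\gamma\log r(V'_{C,\gamma})\Big)+\sum_\gamma u_\gamma\Delta_\gamma\ ,
\ee
where $Y_{C'}$ is marked by $Z_C\subset Z_{C'}$ only. All brackets and all
$\Delta_\gamma$ are non-negative, so they vanish by our assumption.

\textbf{Step 2, combinatorial consequences.} Let $E$ be adjacent to a chain curve.
If $E=C'$, its lifted disks are the extremal disks of $(Y_{C'}\,,\,Z_C)$. If $E$
is annular, they are complementary round disks. In both cases their union is
dense, so the disks in $Y_{g^N(E)}$ have no further preimage components in
$Y_E$\,. Thus:
\begin{itemize}
\item[(a)] Every boundary curve of $E$ mapped to $\Gamma_0$ is a chain curve.
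\end{itemize}
On a lifted disk, $F_E^*\,q_{g^N(E)}$ is a multiple of $dw^2/w^2$. By analytic
continuation, it is a multiple of the Strebel differential of
$(Y_{C'}\,,\,Z_C)$ or of $d\zeta^2/\zeta^2$, respectively. So its simple poles
belong to $Z_C\subset Z$, or there are none. Denote by $B_C\subset Z_C$ the set of
simple poles of $q_C$\,. Then:
\begin{itemize}
\item[(b)] If the coning of $g^N|\overline E$ maps $x\in Z_E$ into $B_{g^N(E)}$
with local degree one, then $x\in Z$.
\end{itemize}
Both statements are topological, and they involve the differentials only through
the sets $B_C$\,. One family $(B_C)$ occurs for infinitely many $N$. Consider only
these $N$, and fix the spheres $Y_C$ and differentials $q_C$ obtained from one of
them.

Let $\Sigma'$ be a component of the union of the chain curves and the adjacent
prepieces. By (a), it is a component of $g^{-N}(\Sigma)$, where $\Sigma$ is a
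component of $S^2\setminus(\Gamma\setminus\Gamma_0)$ containing a curve of
$\Gamma_0$\,. We may assume that $\Sigma$ is the same for all $N$ considered.

\textbf{Step 3, a flat metric.} For each piece $C\subset\Sigma$, remove
$\{|w|<e^{-\pi}\}$ from the extremal disks of $Y_C$\,. The two boundary circles
corresponding to $\gamma\in\Gamma_0$ have the same flat length
$2\pi\sqrt{u_\gamma}$\,; glue them isometrically. This gives a sphere $Y$ with a
meromorphic quadratic differential $q$, whose poles are simple and belong to the
sets $B_C$\,. It is a union of closed flat cylinders of modulus $1$.

Choose $\eps>0$, such that the flat $2\eps$-balls around the marked points of $Y$
are disjoint embedded cones, which avoid the core curves and have no
singularities except for their centers. Identify $S^2$ with $Y$, such that marked
points correspond, the curves of $\Gamma_0$ in $\Sigma$ become the core curves,
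and the holes of $\Sigma$ become the $\eps$-balls around their nodes. This defines
a point $\tau^*\in\T$, which does not depend on $N$.

Extend $g^N|\Sigma'$ to a branched cover $H:S^2\to Y$ by coning at the nodes of
the prepieces, and let $q'=H^*q$. It is meromorphic in the complex structure
pulled back by $H$. By (b), its poles belong to $Z$. The chain curves
$\gamma'\subset\Sigma'$ are closed trajectories of $q'$, of length
$L_{\gamma'}$ say. They are the cores of cylinders with moduli
$1/\deg(g^N|\gamma')$, whose closures cover the sphere. Since $uM_0^N=u$, the sum
of these moduli is at most $U=\sum u_\gamma/\min u_\gamma$\,. Choose $\gamma'$ with
maximal length $L=L_{\gamma'}$\,. Then the area of $q'$ is at most $UL^2$.

On $\Sigma'$, the complex structure of $q'$ agrees with that of
$\sigma_g^N(\tau^*)$. So on the latter surface we have a conformal metric
$\varrho$, which is $|q'|^{1/2}$ on $\Sigma'$ and $0$ elsewhere. We claim that
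every analytic curve $\alpha$ homotopic to $\gamma'$ in $S^2\setminus Z$ has
$\varrho$-length at least $L/2$.

After a homotopy of its finitely many arcs in the holes of $\Sigma'$, the curve
$\alpha$ has finite $q'$-length. These holes are $\eps$-balls for $q'$, within
disjoint conical $2\eps$-balls. Apply a radial homeomorphism supported in the
$2\eps$-balls, which scales the holes by a small factor $\eta$ and is
$2$-Lipschitz elsewhere. This preserves the homotopy class of $\alpha$ in the
complement of the poles. There the closed trajectory $\gamma'$ minimizes length in
its homotopy class \cite[Section~17]{str}. So
$L\le2\,\mathrm{length}_\varrho(\alpha)+O(\eta)$, and $\eta\to0$ gives the claim.

By the length--area inequality, every annulus homotopic to $\gamma'$ has modulus
at most $UL^2/(L/2)^2=4U$. So for infinitely many $N$, some $\gamma\in\Gamma_0$ has
$m_\gamma(\sigma_g^N(\tau^*))\le4U+1$. This contradicts Theorem~\ref{Tcan}, since
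$\Gamma$ is pinched along every orbit. \mybox

\textbf{Proof of Theorem~\ref{Trate}:} Since $\log m_\gamma$ is Lipschitz and
$\sigma_g$ does not increase distances, it is enough to consider a single
$\tau_0$\,. Apply Lemma~\ref{Lrec} with $N=1$ and $\Gamma_0=\Gamma$. Together with
(\ref{eqtm}), it shows that $m(\tau_{n+1})-Mm(\tau_n)$ is bounded on every good
subsequence, so it is bounded. Induction gives the upper bound
$m(\tau_n)\le c\sum_{j\le n}M^j\one$.

Choose $v>0$ with $Mv\ge v$ and fix $\gamma\in\Gamma$. The curves $\delta$ with
$(M^j)_{\gamma\delta}>0$ for some $j\ge0$ form a closed set. Let $\Gamma_0$ be a
minimal closed subset of it. Its block is irreducible, and its leading eigenvalue
is $\ge1$ because $Mv\ge v$. So $\max_{\delta\in\Gamma_0}m_\delta(\tau_n)\ge cn$,
by Proposition~\ref{Plin} if the eigenvalue is $1$, and by (\ref{eqgr}) otherwise.
For fixed $j$ we have $m_\gamma(\tau_{n+j})\asymp m_\gamma(\tau_n)$, so
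(\ref{eqgr}) gives $m_\gamma(\tau_n)\ge c'n$. This holds for every
$\gamma\in\Gamma$.

The sequence $a_n=(M^nv)_\gamma\asymp(M^n\one)_\gamma$ is non-decreasing. Applying
Perron--Frobenius theory to a power of $M$ with primitive or zero diagonal blocks
gives $a_n\asymp n^s\lambda^n$, with an integer $s\ge0$ and $\lambda\ge1$. If
$\lambda>1$, then $\sum_{j\le n}a_j\asymp a_n$ and (\ref{eqgr}) is the desired
lower bound. If $\lambda=1$, then $\sum_{j\le n}a_j\asymp n^{s+1}$. In this case,
apply (\ref{eqgr}) to $\tau_{\lceil n/2\rceil}$ to obtain
$m_\gamma(\tau_n)\ge c''n\,a_{\lfloor n/2\rfloor}\asymp n^{s+1}$. \mybox

\section{Convergence properties} \label{4}
By Theorem~\ref{Trate} and (\ref{eqcomm}), the projected orbit satisfies
\be\label{eqpseudo}
d_T\big(p(\tau_{n+1}),\,\sigma_\Gamma(p(\tau_n))\big)=O(\theta^n)\ . \ee
Here and below $\theta<1$ denotes a constant, which may change from line to line,
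and \textbf{exponential convergence} means an error $O(\theta^n)$. The estimates
are uniform when the initial data vary in a compact set. So they apply to a
continuous path with $\tau_{t+1}=\sigma_g(\tau_t)$ as well.

\subsection{The asymptotic phase} \label{4a}
For a periodic piece $C$ with return map $G$, define a space $\B_C$ as follows:
\begin{itemize}
\item If $G$ is a homeomorphism, then $\B_C=\T_C$\,.
\item If $G$ has an orbifold of type \2, then $\B_C=\T(P_G)$, where $P_G$ consists
of the four postcritical points. This is the upper halfplane.
\item In all other cases, $\B_C$ is a single point.
\end{itemize}
The forgetful map $\pi_C:\T_C\to\B_C$ is a submersion with connected fibers. We
have $\pi_C\circ\sigma_G=\beta_C\circ\pi_C$\,, where $\beta_C$ is a biholomorphic
isometry of $\B_C$\,; see \cite[Section~9]{dh} for the second case.

\begin{thm}[Every orbit follows an orbit in the stratum]\label{Tphase}
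Let $g$ be any Thurston map, cut along its canonical obstruction.

$1$. For each piece $C$ of period $k$, the limit
$\Omega_C(\tau_0)=\lim_{j\to\infty}\beta_C^{-j}\circ\pi_C\circ p_C(\tau_{jk})$
exists. The map $\Omega_C:\T\to\B_C$ is holomorphic and satisfies
$\Omega_C\circ\sigma_g^k=\beta_C\circ\Omega_C$\,.

$2$. For $y\in\S$ we have $d_T(p(\tau_n),\,\sigma_\Gamma^n(y))\to0$, if and only
if $\pi_C(y_C)=\Omega_C(\tau_0)$ for all periodic pieces $C$. Then the convergence
is exponential.

$3$. The map $\Omega=(\Omega_C):\T\to\prod\B_C$ is surjective. So every orbit in
$\S$ is followed by some orbit of the Thurston Algorithm.
\end{thm}

The proof uses contraction along the fibers of $\pi_C$\,. The following argument
is the standard one from \cite{dh, bct}; see also \cite{sy, pro} for the role of
additional marked points. Tangent vectors and paths in the fibers are called
\textbf{vertical}.

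\begin{lem}[Vertical contraction]\label{Lvert}
There is an $N$, such that on each thick subset of $\T_C$\,, the derivative
$D\sigma_G^N$ contracts vertical vectors by a uniform factor $<1$.
\end{lem}

\textbf{Proof:} For a homeomorphism there is nothing to show. Otherwise the dual
of $D\sigma_G^j$ is the push-forward $F_*$ of integrable quadratic differentials,
where $F$ is the rational map associated to $G^j$. If $\|F_*q\|=\|q\|\neq0$, then
$q$ is a multiple of $F^*F_*q$ \cite{dh}. So all non-critical preimages of poles
of $F_*q$ are marked. Take $j$ with $\deg G^j>|Z_C|$; then all poles of $F_*q$
correspond to postcritical points. This is impossible when there are at most
three of these. For type \2, it means that $F_*q$ annihilates the vertical
vectors. In the remaining case the orbifold is hyperbolic, and two more steps
reduce the norm \cite[Proposition~3.3]{dh}.

So for $N=j+2$, the norm of $D\sigma_G^N$ on vertical vectors is $<1$ everywhere.
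It descends to a continuous function on a finite cover of moduli space, which
gives uniformity. \mybox

\textbf{Proof of Theorem~\ref{Tphase}:} 1. Set $x_j=p_C(\tau_{jk})$. By
(\ref{eqpseudo}) we have $d_T(x_{j+1}\,,\,\sigma_G(x_j))=O(\theta^j)$. Since
$\beta_C$ is an isometry, consecutive terms of $\beta_C^{-j}(\pi_C(x_j))$ have
distance $O(\theta^j)$. So these holomorphic functions of $\tau_0$ converge
locally uniformly. The functional equation follows from the definition.

2. The condition is necessary, because $\beta_C$ is an isometry. Now assume it,
consider a periodic piece $C$, and set $\omega=\Omega_C(\tau_0)$. By item~1, the
distance from $\pi_C(x_j)$ to $\beta_C^j(\omega)$ is $O(\theta^j)$. Applying the
extremal quasiconformal map between these points to $x_j$ gives a point
$\tilde x_j$ over $\beta_C^j(\omega)$ with $d_T(x_j\,,\,\tilde x_j)=O(\theta^j)$.

Let $d_V$ denote the infimum of the lengths of vertical paths between two points
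of a fiber. It is not increased by $\sigma_G$\,. For nearby points of a fiber in
a thick set, it is bounded by a constant times $d_T$\,, since the submersion
$\pi_C$ is equivariant under the pure mapping class group. So
$\eta_j=d_V(\tilde x_{j+1}\,,\,\sigma_G(\tilde x_j))=O(\theta^j)$.

The distances $e_j=d_V(\tilde x_j\,,\,\sigma_G^j(y_C))$ are finite and satisfy
$e_{j+1}\le e_j+\eta_j$\,, so they are bounded. Therefore vertical paths almost
realizing $e_j$ stay at a bounded distance from $x_j$\,, hence in a thick set.
Lemma~\ref{Lvert} gives an $L<1$ with
\[ e_{j+N}\le L\,e_j+\eta_j+\dots+\eta_{j+N-1}\ . \]
Thus $e_j=O(\theta^j)$ and $d_T(x_j\,,\,\sigma_G^j(y_C))=O(\theta^j)$.

Finally, let $k_0$ be a common multiple of all periods, which exceeds all
preperiods. Write $n=jk_0+i$ with $k_0\le i<2k_0$\,. By (\ref{eqpseudo}),
$p(\tau_n)$ is within $O(\theta^n)$ of $\sigma_\Gamma^i(p(\tau_{jk_0}))$. Since
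$\sigma_\Gamma^i$ depends only on the coordinates of periodic pieces, this point
is within $O(\theta^n)$ of $\sigma_\Gamma^n(y)$.

3. For $\Gamma=\emptyset$ we have $\Omega=\pi_C$\,, so let $\Gamma\neq\emptyset$.
Take a small closed coordinate ball $U$ around a given point of $\prod\B_C$\,,
and a continuous map $y:U\to\S$ with $\pi_C(y(b)_C)=b_C$\,. Represent each
$y(b)_C$ by a homeomorphism depending continuously on $b$, which maps the holes of
$C$ to round disks centered at the nodes. Remove these disks, and join the pieces
with flat cylinders of modulus $1$. With continuous choices of the gluing and of
the marking on the cylinders, this defines a continuous map $\tau^1:U\to\T$.
Stretching the cylinders to modulus $s$ gives $\tau^s:U\to\T$.

The inclusion of a piece into the new surface extends conformally to round annuli
inside the removed disks, up to the middle of each cylinder. By Lemma~\ref{Lcone}
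it extends further to a $(1+O(e^{-\pi s}))$-quasiconformal map respecting holes
and nodes. So $p(\tau^s(b))\to y(b)$ as $s\to\infty$, uniformly on $U$.

For large $s$, all $\gamma\in\Gamma$, and all $n\ge0$ we have two estimates with a
uniform $c>0$:
\[ m_\gamma(\sigma_g^n(\tau^s(b)))\ge cs\qquad\mbox{and}\qquad
m_\gamma(\sigma_g^n(\tau^s(b)))\ge cn/s\ . \]
The first one follows from (\ref{eqgr}) and $Mv\ge v$. The second one follows from
Theorem~\ref{Trate} for $\tau^1(b)$ and from
$d_T(\tau^s(b),\,\tau^1(b))\le\frac12\log s$. So the errors in (\ref{eqcomm}) along
the orbit add up to at most a constant times $\sum_ne^{-c'(s+n/s)}=O(se^{-c's})$.
This sum bounds the distance from $\Omega_C(\tau^s(b))$ to
$\pi_C(p_C(\tau^s(b)))$. So $\Omega\circ\tau^s$ converges to the identity
uniformly on $U$. By the Brouwer degree, its image contains the center of $U$ when
$s$ is large. \mybox

\subsection{Convergence of marked points and rational maps} \label{4b}
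\begin{thm}[Convergence in a periodic piece]\label{Tpiece}
Let $C$ be a piece of period $k$ with return map $G$, and normalize all $\psi_n$
at three points of $Z_C$\,. Suppose that $\beta_C$ fixes $\Omega_C(\tau_0)$. Then
as $n\to\infty$ through the multiples of $k$:

$1$. $p_C(\tau_n)$ converges exponentially to the unique fixed point of $\sigma_G$
over $\Omega_C(\tau_0)$. It defines a rational map $F$ equivalent to $G$, with a
marked set $X$.

$2$. For $z\in Z$, the points $\psi_n(z)$ converge exponentially to a point of
$X$. Two marked points have the same limit, if and only if they belong to the same
hole of $C$.

$3$. $f_n\circ\dots\circ f_{n+k-1}\to F$ exponentially, uniformly on compact subsets
of $\hC\setminus F^{-1}(X)$.

If $G$ is neither a homeomorphism nor of type \2, these statements hold for every
$\tau_0$ and along all $n$, and the limits do not depend on $\tau_0$\,.
\end{thm}

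\textbf{Proof:} Choose $y_C$ over $\Omega_C(\tau_0)$. Then $\sigma_G(y_C)$ belongs
to the same fiber. By Theorem~\ref{Tphase}.2, both $\sigma_G^j(y_C)$ and
$\sigma_G^{j+1}(y_C)$ are within $O(\theta^j)$ of $p_C(\tau_{jk})$. So this
sequence converges exponentially to a fixed point. Taking any fixed point in the
fiber for $y_C$ shows uniqueness. Item~2 follows from item~1 and
Proposition~\ref{Psurg}.2.

By (\ref{eqpseudo}), the coordinates for the other pieces of the cycle converge
exponentially at the appropriate intermediate times. Normalize the intermediate
spheres in these pieces, which does not change the composition. By
Proposition~\ref{Psurg}.3, each of the $k$ factors converges exponentially to the
corresponding factor of $F$, away from the nodes. The limit factors map marked
points to marked points, so a point outside of $F^{-1}(X)$ never meets a node.
This gives item~3. For the last statement, note that $\B_C$ is a point, and apply
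the result to $\tau_0\,,\dots,\tau_{k-1}$\,. \mybox

Now normalize all $\psi_n$ at three arbitrary points of $Z$. These single out a
unique piece $C$, such that no hole of $C$ contains two of them. We choose the
nodes such that the three points belong to $Z_C$\,. Let us say that $C$ has
\textbf{full degree}, if $C^\#=C$ and $\deg g_C=d$. The space of rational maps of
degree $d$ is denoted by $\Rat_d$\,.

A rational map of type \2 is covered by an affine map $z\mapsto az+b$ of a torus.
It is a \textbf{flexible} Latt\`es map if $a$ is an integer, and \textbf{rigid}
otherwise. If $g_C$ is equivalent to such a map, then $\beta_C$ is the identity in
the flexible case. In the rigid case it is a non-trivial rotation about the
modulus $\omega_0$ of the torus \cite[Section~9]{dh}.

\begin{thm}[Convergence of the rational maps]\label{Tconv}
Let $g$ be any Thurston map, and let $C$ be the piece singled out by the
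normalization.

$1$. If $C$ does not have full degree, then $f_n$ leaves every compact subset of
$\Rat_d$\,.

$2$. Suppose $C$ has full degree and $g_C$ is not of type \2. Then for every
$\tau_0$\,, $f_n$ converges exponentially in $\Rat_d$ to the rational map $f$
equivalent to $g_C$\,.

$3$. Suppose $C$ has full degree and $g_C$ is equivalent to a flexible Latt\`es
map. Then for every $\tau_0$\,, $f_n$ converges exponentially to a Latt\`es map
equivalent to $g_C$\,. Its modulus is $\Omega_C(\tau_0)$, and every modulus occurs.

$4$. Suppose $C$ has full degree and $g_C$ is equivalent to a rigid Latt\`es map
$f$ of type \2. Then $f_n\to f$ exponentially for $\tau_0$ in the nonempty analytic
hypersurface $\Omega_C^{-1}(\omega_0)$. Outside of the nowhere dense analytic set
$\Omega_C^{-1}(\mathrm{PSL}_2(\mathbb Z)\cdot\omega_0)$, the sequence $f_n$ does not
converge to $f$.
\end{thm}

\textbf{Proof:} 1. Suppose that a subsequence of $f_n$ converges in $\Rat_d$\,. Let
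$\mu_n$ be the M\"obius map changing the normalization at time $n$ to one in
$C^\#$. By Section~\ref{2c}, a further subsequence of $\mu_n\circ f_n$ converges
outside of a finite set to a non-constant map of degree $\deg g_C$\,. So $\mu_n$
converges to a M\"obius map and $\deg g_C=d$. The three normalized points stay
apart in the coordinate of $C^\#$, so no hole of $C^\#$ contains two of them. Thus
$C^\#=C$.

2, 3, and the first part of 4. Apply Theorem~\ref{Tpiece} with $k=1$. Evaluation at
$2d+1$ distinct points is an injective holomorphic map from $\Rat_d$ to a manifold
of the same dimension, so it is an open embedding. Choosing these points outside of
$F^{-1}(X)$ gives exponential convergence in $\Rat_d$\,. The statements on the
values and level sets of $\Omega_C$ follow from Theorem~\ref{Tphase}.3.

For the second part of~4, suppose $f_n\to f$. The maps $F_n$ from
Proposition~\ref{Psurg} for $\psi_n$ and $E=C'$ converge to $f$ as well. Their
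critical values are the $\psi_n$-images of those of $G=g_C$\,. For $x\in Z_C$\,,
they send $\psi_{n+1}(x)$ to $\psi_n(G(x))$ up to an error going to $0$. So the set
$\psi_n(P_G)$ converges to the postcritical set of $f$. This means that
$\beta_C^n(\Omega_C(\tau_0))\to\omega_0$ modulo $\mathrm{PSL}_2(\mathbb Z)$. A
subsequence of the rotations $\beta_C^n$ converges to the identity, so
$\Omega_C(\tau_0)$ belongs to the discrete set
$\mathrm{PSL}_2(\mathbb Z)\cdot\omega_0$\,. \mybox

For quadratic matings of type \2, divergence for general initial values is
announced in \cite{jung}, with a reference to a separate paper.

\subsection{Convergence of the homeomorphisms} \label{4c}
Rees and Shishikura \cite{rs} obtain a semi-conjugation from the expansion of $f$,
by choosing $\psi_0$ such that $f_n=f$ for all $n$; see also \cite{cpt}. The
exponential rate allows us to extend their idea to every $\psi_0$\,.

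\begin{thm}[Uniform convergence]\label{Tunif}
In the situation of Theorem~$\ref{Tconv}.2$, let $A\subset Z$ consist of the marked
points whose limits lie on superattracting cycles of $f$. Let
$K\subset S^2\setminus A$ be compact with $g(K)\subset K$. Then for every $\psi_0$\,,
the homeomorphisms $\psi_n$ converge uniformly and exponentially on $K$. The limit
$\Psi$ is continuous and satisfies $\Psi\circ g=f\circ\Psi$. The same holds for a
continuous path with $\psi_t\circ g=f_t\circ\psi_{t+1}$\,.
\end{thm}

In particular, we may take $K=S^2$ when $f$ has no periodic critical point.

\textbf{Proof:} Joining $\psi_0$ to $\psi_1$ through normalized homeomorphisms and
pulling back, we may assume that a path is given. Write
$f_t^{(N)}=f_t\circ\dots\circ f_{t+N-1}$\,.

First, $\psi_t(K)$ stays away from the superattracting cycles. Let $k$ be a common
period of these. Since $f_t^{(k)}\to f^k$, there are $t_0$ and $r_0$\,, such that
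$f_t^{(k)}$ maps the $r$-neighborhood of $\psi_{t+k}(A)$ into that of $\psi_t(A)$,
for all $t\ge t_0$ and $r\le r_0$\,. Choose $r\le r_0$ smaller than the distance from
$\psi_t(K)$ to $\psi_t(A)$ for $t_0\le t\le t_0+k$. Since $g^k(K)\subset K$,
induction shows that this distance is at least $r$ for all $t\ge t_0$\,.

Away from the superattracting cycles, $f$ expands its orbifold metric uniformly
\cite[Section~19]{mil}. So there are $\delta,\,c>0$ and $\vartheta<1$ with the
following property: if a disk of radius $\delta$ has its center at distance
$\ge r/2$ from these cycles, then all components of its preimage under $f^N$ have
diameter at most $c\,\vartheta^N$. Moreover, if $L\ge2$ is a Lipschitz constant of
$f$, the distance between $f_t^{(N)}$ and $f^N$ is at most $c'\theta^tL^N$.

For an interval $I\subset[0,\,1]$, set
$D_n(I)=\sup_{z\in K}\mathrm{diam}\{\psi_{n+t}(z)\,|\,t\in I\}$. We have
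$f_t^{(N)}\circ\psi_{t+N}=\psi_t\circ g^N$, and the sets in question are connected.
So for large $n$ and all $N\ge1$,
\be\label{eqshrink}
D_n(I)\le\delta/2\quad\mbox{and}\quad c'\theta^nL^N<\delta/2
\qquad\mbox{imply}\qquad D_{n+N}(I)\le c\,\vartheta^N\ . \ee
Fix $N_0$ with $c\,\vartheta^{N_0}\le\delta/2$, and then a large $n_0$\,. By uniform
continuity, $[0,\,1]$ is a finite union of intervals with $D_n(I)\le\delta/2$ for
$n_0\le n<n_0+N_0$\,. By (\ref{eqshrink}) this bound holds for all $n\ge n_0$\,. Now
apply (\ref{eqshrink}) again, taking for $N$ a fixed small fraction of the total
time $n+N$. This shows that $D_n([0,\,1])$ decays exponentially, so $\psi_t$
converges as claimed. The relation $\Psi\circ g=f\circ\Psi$ is obtained in the
limit. \mybox

\section{Essential equivalence and matings} \label{5}
The following notion is Jung's \cite[Definition~3.10]{jung}, without the
restriction to bicritical maps.

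\begin{dfn}[Essential equivalence]\label{Dess}
A Thurston map $g$ is \textbf{essentially equivalent} to a rational map $f$, if
there is a completely invariant multicurve $\Gamma^\circ$, possibly empty, with a
piece $C$ of full degree such that:\\[1mm]
$\bullet$ Every curve of $\Gamma^\circ$ is a boundary curve of $C$.\\[1mm]
$\bullet$ $g_C$ has local degree one at every periodic node.\\[1mm]
$\bullet$ $g_C$ with the marked set $Z_C$ is combinatorially equivalent to $f$.
\end{dfn}

To apply Section~\ref{4}, we must identify $\Gamma^\circ$ with the canonical
obstruction. We follow the argument of \cite[Theorem~3.11.1]{jung}, using two
results of Selinger \cite[Section~5]{char}; see also \cite[Theorem~3.7]{jung}.
\begin{itemize}
\item Consider the completely invariant multicurves, which are simple obstructions
or empty, and whose return maps are homeomorphisms or have an empty canonical
obstruction. The canonical obstruction is the smallest one of these.
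\item If a Thurston map with empty canonical obstruction has a simple obstruction,
then it is of type \2, and each curve of this obstruction has two postcritical
points on both sides.
\end{itemize}

\begin{prop}[Removable obstructions are canonical]\label{Pess}
If $g$ is essentially equivalent to $f$, then $\Gamma^\circ=\Gamma$. So in a
normalization singling out $C$, one of the items $2$--$4$ of Theorem~$\ref{Tconv}$
applies.
\end{prop}

\textbf{Proof:} Full degree means $g^{-1}(C)=C'$. So every hole of $C'$ is mapped
onto a hole of $C$ by $g$, with the same degree as its boundary, and the return
maps of periodic disks are homeomorphisms. Each row of the Thurston matrix of
$\Gamma^\circ$ has a single nonzero entry, which is $1$ along the cycles. So
$\Gamma^\circ$ is simple or empty. The canonical obstruction of $g_C$ is empty,
since its pullback map has a fixed point. Thus $\Gamma\subset\Gamma^\circ$.

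Assume $\Gamma\neq\Gamma^\circ$. By invariance, $\Gamma$ omits a cycle of
$\Gamma^\circ$, say of period $k$. This is a L\'evy cycle for the return map $G$ of
the canonical piece containing $C$, which has degree $d$. So $G$ is of type \2, and a
curve $\gamma$ of the cycle is essential relative to $P_G$\,. Lifting to the torus
shows that all preimages of $\gamma$ under $G^k$ are homotopic relative to $P_G$ and
have the same degree, which is one. Relative to $P_G$ this gives the eigenvalue
$d^k>1$. So the orbits of $\sigma_G$ are not thick, although the canonical
obstruction of $G$ is empty. This contradicts Theorem~\ref{Tcan}. \mybox

\begin{rmk}[Sharp rate for L\'evy cycles]
Suppose $f$ is not of type \2, and the node of $\gamma\in\Gamma^\circ$ has period $k$
and multiplier $\rho$ under $f$. Apply (\ref{eqgain}) to $g^k$ with
$\Gamma_0=\{\gamma\}$ and $u=1$. There are no annular prepieces, the bracket for $C$
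is $\log|\rho|$, and the bracket for the disk vanishes. So
\[ l(\gamma,\,\tau_n)\sim\frac{2\pi^2k}{n\,\log|\rho|}\ . \]
For the mating $f(z)=(z^2+2)/(z^2-1)$ of $z^2+i$ and $z^2-1$ from
\cite[Example~2.5]{jung}, we have $k=1$ and $\rho=f'(2)=-4/3$.
\end{rmk}

Now let $P$ and $Q$ be monic, postcritically finite polynomials of degree $d\ge2$.
Their formal mating $g=P\sqcup Q$ acts as $P$ and $Q$ on two hemispheres. Let $Z$
contain its critical and postcritical points. The ray-equivalence classes of marked
points are finite graphs. If those with at least two marked points are trees, let
$C$ be the complement of small disk neighborhoods of these trees. The component map
$g_C$ represents the \textbf{essential mating}; cf.~\cite{st, jung}.

\begin{thm}[Convergence of mating in any degree]\label{Tmate}
Suppose that the ray-equivalence classes of $g=P\sqcup Q$ with at least two marked
points are trees, and that the essential mating is equivalent to a rational map $f$.
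Normalize at three marked points from different classes. Then $g$ is essentially
equivalent to $f$, and the Thurston Algorithm for the unmodified formal mating
behaves as follows:

$1$. If $f$ is not of type \2, then $f_n\to f$ exponentially for every $\psi_0$\,. The
homeomorphisms $\psi_n$ converge to a semi-conjugation, uniformly and exponentially
on the complement of the bounded Fatou components of $P$ and $Q$. The same holds
along any path $\psi_t$ with $\psi_t\circ g=f_t\circ\psi_{t+1}$\,.

$2$. If $f$ is of type \2, then item~$3$ or~$4$ of Theorem~$\ref{Tconv}$ applies.
\end{thm}

\textbf{Proof:} We check Definition~\ref{Dess} for $\Gamma^\circ=\partial C$, assuming
that it is not empty. A component of the preimage of one of our trees is a
ray-equivalence class. It is a tree again: by the Riemann--Hurwitz formula if it
contains at most one critical point, and by assumption otherwise. So the preimages
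of the holes are disks, $g^{-1}(C)$ is connected, and $g_C$ has degree $d$.

The image of one of our trees has a disk neighborhood as well, and it contains at
least two marked points. For otherwise the map between the disks would be branched
over a single marked point only, which would have a single preimage. So every curve
of $\partial C$ is homotopic to a preimage curve. Conversely, every essential
preimage curve surrounds one of our trees.

A periodic tree is mapped onto itself by an iterate, which permutes its finitely
many rays and thus has degree one there. So $Z_C$ contains a periodic node, which is
not critical, and at least two critical points of $g_C$\,. Hence $|Z_C|\ge3$ and
$\partial C$ is a multicurve.

Now Proposition~\ref{Pess} and Theorems~\ref{Tconv} and~\ref{Tunif} apply. Since no
periodic node is critical, the set $A$ consists of the superattracting cycles in the
bounded Fatou components of $P$ and $Q$. \mybox

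Slow mating \cite[Section~5]{jung} and equipotential gluing
\cite[Section~1.2]{ch} are paths of this kind. For the latter, the gluing radius
satisfies $\log R=d^{-t}$. So in case~1, the rational maps and the embeddings of the
two Julia sets converge as $R\to1$, with an error $O((\log R)^a)$ for some $a>0$.
This confirms the expectation of \cite[Section~1.3]{ch} when $f$ is not of type \2.

\section{Conclusion} \label{6}
The Thurston Algorithm for an arbitrary Thurston map is described by two kinds of
data. The moduli of the pinched curves grow like the row sums of $I+M+\dots+M^n$.
The pieces follow an orbit of $\sigma_\Gamma$ up to an exponentially small error, and
asymptotically they remember only the phase $\Omega(\tau_0)$ of the initial value. So
every return map of degree $\ge2$ and not of type \2 can be computed from the
unmodified algorithm, by normalizing at three suitable marked points.

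Some questions are not answered here. The constant in Proposition~\ref{Plin} comes
from a compactness argument and is not effective. For a rigid Latt\`es mating, we do
not decide whether a particular initialization belongs to the hypersurface of
Theorem~\ref{Tconv}.4. And we do not describe the fibers of $\Psi$ in
Theorem~\ref{Tunif}; for the Rees--Shishikura semi-conjugation, these are the
ray-equivalence classes \cite{rs}.

\small
\begin{thebibliography}{99}
\bibitem{bct} X.~Buff, G.~Cui, L.~Tan, Teichm\"uller spaces and holomorphic dynamics,
in: \textit{Handbook of Teichm\"uller theory IV}, EMS 2014.
\bibitem{ch} A.~Ch\'eritat, Tan Lei and Shishikura's example of non-mateable degree 3
polynomials without a Levy cycle, Ann.~Fac.~Sci.~Toulouse Math.~\textbf{21} (2012).
arXiv:1202.4188.
\bibitem{cpt} G.~Cui, W.~Peng, L.~Tan, Renormalizations and wandering Jordan curves of
rational maps. arXiv:1403.5024.
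\bibitem{dh} A.~Douady, J.~H.~Hubbard, A proof of Thurston's topological
characterization of rational functions, Acta Math.~\textbf{171}, 263--297 (1993).
\bibitem{hub} J.~H.~Hubbard, \textit{Teichm\"uller theory and applications to geometry,
topology, and dynamics I}, Matrix Editions 2006.
\bibitem{jung} W.~Jung, The Thurston Algorithm for quadratic matings. arXiv:1706.04177.
\bibitem{mcm} C.~T.~McMullen, \textit{Complex dynamics and renormalization},
Ann.~of Math.~Studies~135, Princeton 1994.
\bibitem{mprob} J.~Milnor, Thurston's algorithm without critical finiteness, in:
\textit{Problems in holomorphic dynamics}, B.~Bielefeld and M.~Lyubich eds., 1992.
arXiv:math/9205209.
\bibitem{mil} J.~Milnor, \textit{Dynamics in one complex variable},
Ann.~of Math.~Studies~160, Princeton 2006.
\bibitem{kp} K.~M.~Pilgrim, Canonical Thurston obstructions, Adv.~Math.~\textbf{158},
154--168 (2001).
\bibitem{pro} N.~Prochorov, Finite and infinite degree Thurston maps with extra marked
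points. arXiv:2410.06206.
\bibitem{ext} N.~Selinger, Thurston's pullback map on the augmented Teichm\"uller space
and applications, Invent.~Math.~\textbf{189}, 111--142 (2012).
\bibitem{char} N.~Selinger, Topological characterization of canonical Thurston
obstructions, J.~Mod.~Dyn.~\textbf{7}, 99--117 (2013).
\bibitem{sy} N.~Selinger, M.~Yampolsky, Constructive geometrization of Thurston maps and
decidability of Thurston equivalence, Arnold Math.~J.~\textbf{1}, 361--402 (2015).
\bibitem{rs} M.~Shishikura, On a theorem of M.~Rees for matings of polynomials, in:
\textit{The Mandelbrot set, theme and variations}, LMS Lecture Notes~274, Cambridge 2000.
\bibitem{st} M.~Shishikura, L.~Tan, A family of cubic rational maps and matings of cubic
polynomials, Experiment.~Math.~\textbf{9}, 29--53 (2000).
\bibitem{str} K.~Strebel, \textit{Quadratic differentials}, Springer 1984.
\end{thebibliography}
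\end{document}
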